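\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\QR{\mathsf{QR}}
\def\R{\mathsf{R}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defrem}[theorem]{Definition and Remark}
\newtheorem{notrem}[theorem]{Notation and Remarks}
\newtheorem{example}[theorem]{Example}

\title{On rank $4$ quadratic equations of projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

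\begin{document}

\keywords{rank of quadratic equation, Clifford index, scrollar syzygy, Prym-canonical curve}
\subjclass[2020]{14H51, 14N05, 13D02}

\begin{abstract}
Let $C\subset\P^r$ be a smooth curve of genus $g$ embedded by a complete linear series $|L|$. The quadrics containing $C$ are known to be spanned by quadrics of rank at most $4$ when $\deg L\geq 2g+2$ (Saint-Donat) and when $L$ is the canonical bundle (Green).

We show that these are two cases of one theorem, governed by the Clifford index $k=\Cliff(L)$. The same conclusion holds for every $C$ and every very ample $L$ with $\Cliff(C)>2k$ and $g\geq 4k+5$. It holds in the whole Green--Lazarsfeld range $\Cliff(C)\geq k+2$ when $C$ is general of any given gonality, and in this range up to an error $8(k+1)^2/g$ when $C$ is arbitrary. On a Petri general curve it holds for all very ample $L$ with $k\leq (g-4)/2$, which is optimal. Also, a nonspecial embedding of degree at least $2g+2-\Cliff(C)/2$ has its ideal generated by quadrics of rank at most $4$ unless there is a trisecant line. For nonspecial embeddings we prove an analogous theorem on higher linear syzygies.
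\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The ground field is $\mathbb C$. Let $C$ be a smooth projective curve of genus $g\geq 4$, embedded by a very ample line bundle $L$ of degree $d$:
\[
C\subset\P^r,\qquad r=h^0(C,L)-1.
\]
Let $I(C,L)$ be its homogeneous ideal. In the terminology of \cite{HLMP}, the pair $(C,L)$ has property $\QR(n)$ when quadrics of rank at most $n$ generate $I(C,L)$. These quadrics form a closed subset $\Phi_n(C,L)$ of $\P(I(C,L)_2)$, and $n=3$ is the first value for which it can be nonempty.

Very positive embeddings are by now well understood. Property $\QR(3)$ holds for Veronese varieties \cite{HLMP}, for curves of degree at least $4g+4$ \cite{PaCurve}, and for sufficiently ample embeddings of any projective scheme \cite{AP}. Moreover, E. Park \cite{Pa} described $\Phi_3$ in terms of the factorizations $L=A^2\otimes B$ with $h^0(A)\geq2$ and $h^0(B)\geq1$. But a general curve of degree $d\leq 2g+1$ has no such factorization. So, for the curves whose equations reflect their intrinsic geometry, the basic question concerns rank $4$. There are two classical answers.

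\begin{theorem}[Saint-Donat \cite{SD}, Green \cite{Gr}]\label{thm:classical}
The space $I(C,L)_2$ is spanned by quadrics of rank at most $4$ if $d\geq 2g+2$, and also if $L=\omega_C$.
\end{theorem}

Green's theorem completed work of Andreotti--Mayer \cite{AM} and Arbarello--Harris \cite{ArH}, and it yields a constructive proof of Torelli's theorem. It rests on the relation between the canonical curve and the singularities of the theta divisor. For other line bundles of degree at most $2g$, the dimension of $\Phi_n(C,L)$ for general curves is studied in \cite{Ka}, and quadrics of rank $4$ through Prym-canonical curves in \cite{Ba}. We know of no earlier general spanning theorem for such bundles.

Recall that
\[
\Cliff(L)=d-2r=2g-2h^1(C,L)-d,
\]
and that $\Cliff(C)$ is the least Clifford index of a line bundle with $h^0\geq2$ and $h^1\geq 2$. One has $\Cliff(C)\leq\gon(C)-2$ and $\Cliff(C)\leq (g-1)/2$. Green and Lazarsfeld united the theories of high degree curves and canonical curves by means of these numbers. They proved that $L$ is normally generated if $\Cliff(L)<\Cliff(C)$ \cite[Theorem 1]{GL}. They also proved that in the range
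\begin{equation}\label{eq:GL}
\Cliff(C)\geq\Cliff(L)+2,\quad\mbox{that is,}\quad d\geq 2g+2-2h^1(C,L)-\Cliff(C),
\end{equation}
the curve is a scheme-theoretic intersection of quadrics unless it has a trisecant line \cite[2.4.2]{Laz}. Our aim is to unite the two halves of Theorem \ref{thm:classical} in the same way.

\begin{theorem}\label{thm:main1}
Let $L$ be any very ample line bundle on $C$, and put $k=\Cliff(L)$. Then $I(C,L)_2$ is spanned by quadrics of rank at most $4$ in each of the following cases.
\begin{enumerate}
\item $\Cliff(C)>2k$ and $g\geq 4k+5$.
\item $\Cliff(C)\geq k+2+8(k+1)^2/g$.
\item $\Cliff(C)\geq k+2$, and one of the following holds:
\begin{enumerate}
\item $C$ is general among the curves of its genus and gonality;
\item $g\geq\max\{8(k+1),\frac43(k+1)^2\}$ and $W^1_{k+4}(C)$ is finite or empty;
\item $g\geq 4k+5$ and $C$ satisfies the linear growth condition of \cite{Ap}, namely $\dim W^1_{n+i}(C)\leq i$ for $n=\gon(C)$ and $0\leq i\leq g-2n+2$.
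\end{enumerate}
\item $C$ is Petri general and $g\geq 2k+4$.
\end{enumerate}
\end{theorem}

The proof is completed in Section 4.

\begin{remark}
For $k<0$, part (1) covers all line bundles of degree at least $2g+1$. For $k=0$ it contains Green's theorem, whose case $g=4$ is trivial. Neither half of Theorem \ref{thm:classical} is used in the proof. The assumption on $g$ in (1) is automatic when $\Cliff(C)\geq 2k+2$.

The bounds in (3)(a) and (4) cannot be improved (Example \ref{ex:general}). Also, some hypothesis on $C$ is necessary even if $k$ is fixed and $g$ is arbitrarily large (Example \ref{ex:cover}). We do not know whether \eqref{eq:GL} alone suffices for every curve.
\end{remark}

For the ideal itself we obtain the following extension of Saint-Donat's bound.

\begin{corollary}\label{cor:ideal}
Let $L$ be very ample and nonspecial of degree $d\geq 2g+2-\frac12\Cliff(C)$. Then $(C,L)$ has property $\QR(4)$ if and only if $C\subset \P^r$ has no trisecant line.
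\end{corollary}

The closest relatives of canonical curves are the Prym-canonical ones.

\begin{corollary}\label{cor:Prym}
Let $\eta$ be a line bundle of order $2$ on $C$. If $\Cliff(C)\geq5$ and $g\geq 13$, then quadrics of rank at most $4$ span $I(C,\omega_C\otimes\eta)_2$. If $\Cliff(C)\geq 7$ and $g\geq17$, they generate the ideal.
\end{corollary}

The least $n$ for which $\QR(n)$ holds is called the rank index \cite{MP}.

\begin{corollary}\label{cor:index}
A general curve of genus $g$, embedded by a general line bundle of degree $d$ with $(3g+6)/2\leq d\leq 2g+1$, has rank index exactly $4$.
\end{corollary}

All these statements come from one criterion, in which $L$ is related to the pencils on $C$ only through the number $\Cliff(L)$.

\begin{definition}
For $m\geq0$, we say that $C$ satisfies \emph{condition $\R(m)$} if $g\geq 2m+4$ and the Brill--Noether scheme $W^1_{g-1-m}(C)$ is reduced of the expected dimension $g-2m-4$. For $m<0$ the condition is empty.
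\end{definition}

The criterion also applies to the spaces $K_{p,1}(C,L)$ of linear syzygies, the first of which is $K_{1,1}(C,L)=I(C,L)_2$. The role of quadrics of rank at most $4$ is then played by the \emph{scrollar syzygies}, which come from rational normal scrolls of degree $p+1$ containing $C$ (see \ref{def:scrollar}). The question whether they span has been studied for canonical curves (cf. \cite{vB}) and for the last linear syzygies in high degree \cite{Ke}.

\begin{theorem}\label{thm:main2}
Let $L$ be very ample and put $k=\Cliff(L)$.
\begin{enumerate}
\item Let $1\leq p\leq r-1$. If $L$ is nonspecial and $p$-very ample and $C$ satisfies $\R(k+p-1)$, then $K_{p,1}(C,L)$ is spanned by scrollar syzygies.
\item If $k<\Cliff(C)$ and $C$ satisfies $\R(k)$, then $I(C,L)_2$ is spanned by quadrics of rank at most $4$.
\item If $L$ is nonspecial and $2$-very ample and $C$ satisfies $\R(k)$ and $\R(k+1)$, then $(C,L)$ has property $\QR(4)$.
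\end{enumerate}
\end{theorem}

We work on the symmetric product $C_{r-p}$ with the differential of the Abel--Jacobi map, as Green did on $C_{g-1}$. Reading syzygies on symmetric products is an idea of Voisin \cite{Vo} and Ein--Lazarsfeld \cite{EL}. The Buchsbaum--Rim complex of this differential was used by Agostini \cite{Ag} for the first cases of the secant conjecture. Lee, Li and J. Park \cite{LLP} used it to compute Betti numbers when $H^1(C,L\otimes\omega_C^{-1})=0$, which forces $d\geq 3g-3$. Generation in degree $2$, which enters in (3), is a by-product of that method. Our concern is the spanning statement. It comes from an estimate for the codimension of the span of the scrollar syzygies, combined with a vanishing theorem that holds when $L\otimes\omega_C^{-1}$ has small or negative degree. Special line bundles are reached by adding a node to the curve.

Section 2 constructs the scrollar syzygies and proves the codimension estimate. Section 3 contains the vanishing theorem and the proof of Theorem \ref{thm:main2}. In Section 4 we verify condition $\R(m)$ and deduce the other results above. Section 5 gives examples on sharpness.

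\section{Construction of scrollar syzygies}

\noindent In this section $L$ need only be base point free. We fix the following notation.
\begin{itemize}
\item $V=H^0(C,L)$, of dimension $r+1$, and $H=H^0(C,\omega_C)$.
\item $M$ is the kernel of the evaluation map $V\otimes\O_C\to L$.
\item $p$ is an integer with $1\leq p\leq r-1$, and $e=r-p$, $m=g-1-e$.
\item $C_e$ is the $e$-th symmetric product, and $\mathcal D\subset C\times C_e$ is the universal divisor. It is isomorphic to $C\times C_{e-1}$.
\end{itemize}
The Koszul differential gives the exact sequence
\begin{equation}\label{eq:koszul}
0\to\wedge^{p+1}M\to\wedge^{p+1}V\otimes\O_C\to\wedge^pM\otimes L\to0,
\end{equation}
and $K_{p,1}(C,L)$ is the cokernel of $\wedge^{p+1}V\to H^0(\wedge^pM\otimes L)$. By Serre duality we obtain the exact sequence
\begin{equation}\label{eq:alpha}
0\to H^1(\wedge^pM\otimes L)^*\to\wedge^{p+1}V^*\otimes H\stackrel{\alpha}{\longrightarrow}H^0(\wedge^{p+1}M^*\otimes\omega_C)\to K_{p,1}(C,L)^*\to0.
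\end{equation}

\begin{defrem}\label{def:scrollar}
Let $D\in C_e$ satisfy $h^0(L(-D))=p+1$, and let $w_0,\ldots,w_p$ be a basis of $H^0(L(-D))\subset V$. Put $w_D=w_0\wedge\cdots\wedge w_p$. For a rational function $f\in H^0(\O_C(D))$ we have $fw_i\in V$, and we set
\[
\gamma(D,f)=\sum_{i=0}^p(-1)^i\,w_0\wedge\cdots\wedge\widehat{w_i}\wedge\cdots\wedge w_p\otimes fw_i\ \in\ \wedge^pV\otimes V.
\]
This is the image in \eqref{eq:koszul} of the rational section $fw_D$, so it lies in $H^0(\wedge^pM\otimes L)$. Its class in $K_{p,1}(C,L)$ is zero if $f$ is constant. Otherwise it is a \emph{scrollar syzygy}: it belongs to the Eagon--Northcott complex of the scroll defined by the $2$-minors of
\[
\begin{pmatrix}w_0&\cdots&w_p\\ fw_0&\cdots&fw_p\end{pmatrix}.
\]
We write $\Gamma_p(L)\subset K_{p,1}(C,L)$ for the span of these classes. For $p=1$ we identify $K_{1,1}(C,L)$ with the kernel $I(C,L)_2$ of $\Sym^2V\to H^0(L^2)$. Then $\gamma(D,f)$ becomes the quadric $w_1\cdot(fw_0)-w_0\cdot(fw_1)$, of rank at most $4$.

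Since the $w_i$ vanish on $D$, the restriction $w_D|_D$ is a section of $\wedge^{p+1}M|_D$. Up to sign, the connecting map of \eqref{eq:koszul} sends $\gamma(D,f)$ to the class of the principal part of $fw_D$. Hence for $\varphi\in H^0(\wedge^{p+1}M^*\otimes\omega_C)$ the pairing given by \eqref{eq:alpha} is
\begin{equation}\label{eq:residue}
\langle\varphi,\gamma(D,f)\rangle=\pm\sum_{x\in {\rm Supp}(D)}{\rm Res}_x\big(f\cdot\varphi(w_D|_D)\big),
\end{equation}
where $\varphi(w_D|_D)\in H^0(\omega_C|_D)$.
\end{defrem}

\begin{notrem}\label{not:sym}
(1) For a line bundle $F$ on $C$, let $F^{[e]}$ be the direct image on $C_e$ of the pullback of $F$ to $\mathcal D$. Its fiber at $D$ is $H^0(F|_D)$. Put $N_F=\det F^{[e]}$, and let $S_F$ be the descent of $F^{\boxtimes e}$ from $C^e$ to $C_e$. We use the following standard facts (cf. \cite{EL}, \cite[Section 2]{LLP}). One has $N_{F\otimes F'}=N_F\otimes S_{F'}$, and the evaluation map induces an isomorphism $\wedge^eH^0(F)\cong H^0(N_F)$. The cotangent bundle of $C_e$ is $\Omega=\omega_C^{[e]}$, and the tangent bundle $T$ is the direct image of $\O_{\mathcal D}(\mathcal D)$.

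\noindent (2) The codifferential of the Abel--Jacobi map is the evaluation map of $\omega_C$. We define $\mathcal K$ and $\mathcal Q$ by the exact sequence
\[
0\to\mathcal K\to H\otimes\O_{C_e}\stackrel{\ev}{\longrightarrow}\Omega\to\mathcal Q\to0.
\]
Let $e\leq g$. The degeneracy scheme of $\ev$ is then $C^1_e$, the inverse image of $W^1_e(C)$. At a general point $D$ of any of its components, $h^0(\O_C(D))=2$. At such a point, $C^1_e$ is smooth of dimension $2e-g-1$ if and only if $W^1_e(C)$ is smooth of dimension $2e-g-2$ at $\O_C(D)$. This in turn is equivalent to the injectivity of the Petri map
\[
H^0(\O_C(D))\otimes H^0(\omega_C(-D))\to H.
\]
See \cite[Chapter IV]{ACGH}. A determinantal scheme of the expected dimension is Cohen--Macaulay. So for $m\geq0$ and $g\geq 2m+4$, condition $\R(m)$ says exactly that the Petri map is injective at a general point of every component of $W^1_e(C)$.
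\end{notrem}

The result of this section is the following estimate.

\begin{theorem}\label{thm:estimate}
Suppose that $C$ satisfies $\R(m)$. Put $F=L\otimes\omega_C^{-1}$ and
\[
b_i=\sum_{j=0}^{m}\binom{g}{e+1+j}\,h^{i+j}(C_e,\Sym^jT\otimes S_F),
\]
an empty sum being zero. Then
\[
\dim K_{p,1}(C,L)/\Gamma_p(L)\leq b_1\qquad\mbox{and}\qquad h^1(C,\wedge^pM\otimes L)\leq b_0.
\]
\end{theorem}

We need two lemmas. Fix a generator of $\wedge^{r+1}V$, so that $\wedge^{p+1}V^*\cong\wedge^eV\cong H^0(N_L)$.

\begin{lemma}\label{lem:beta}
There is an injective linear map
\[
\beta:H^0(C,\wedge^{p+1}M^*\otimes\omega_C)\to H^0(C_e,\Omega\otimes N_L)
\]
with the following properties.
\begin{enumerate}
\item $\beta\circ\alpha$ is the map $H\otimes H^0(N_L)\to H^0(\Omega\otimes N_L)$ induced by $\ev$.
\item If $\varphi$ annihilates $\Gamma_p(L)$, then the image of $\beta(\varphi)$ in every fiber of $\mathcal Q\otimes N_L$ is zero.
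\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism $\wedge^{p+1}V^*\cong H^0(N_L)$ defines a section $w$ of $\wedge^{p+1}V\otimes N_L$. Its value at $D$ is given by the maximal minors of $V\to H^0(L|_D)$. So it is a nonzero multiple of $w_D$ if $h^0(L(-D))=p+1$, and it is zero otherwise. For $x\in D$ we have $H^0(L(-D))\subset H^0(L(-x))=M_x$. As $\mathcal D$ is reduced, the pullback of $w$ to $\mathcal D$ is therefore a section of $(\wedge^{p+1}M\boxtimes N_L)|_{\mathcal D}$. We define
\[
\beta(\varphi)=\varphi(w)\in H^0\big(\mathcal D,(\omega_C\boxtimes N_L)|_{\mathcal D}\big)=H^0(C_e,\Omega\otimes N_L).
\]
Property (1) is immediate from this definition.

Fix $x\in C$. The evaluations at general points of $C$ span $M_x^*$. Hence their $(e-1)$-fold products span $\wedge^{e-1}M_x^*\cong\wedge^{p+1}M_x$. In other words, the vectors $w_{x+D'}$, for general $D'\in C_{e-1}$, span $\wedge^{p+1}M_x$. Thus $\beta(\varphi)=0$ implies that $\varphi$ vanishes at every $x$, and $\beta$ is injective.

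For (2), we may assume $h^0(L(-D))=p+1$, since $\beta(\varphi)$ vanishes at all other points. The value of $\beta(\varphi)$ at $D$ is then proportional to $\varphi(w_D|_D)$. By \eqref{eq:residue}, it is orthogonal under the residue pairing to the image of $H^0(\O_C(D))$ in $H^0(\O_D(D))$. By Serre duality, the orthogonal of that image is the image of $H\to H^0(\omega_C|_D)$.
\end{proof}

\begin{lemma}\label{lem:BR}
Suppose that $C$ satisfies $\R(m)$.
\begin{enumerate}
\item If $m<0$ then $\mathcal K=0$. If $m\geq0$ there is an exact sequence
\[
0\to\mathcal B_m\to\cdots\to\mathcal B_0\to\mathcal K\otimes N_L\to0,\qquad \mathcal B_j=\wedge^{e+1+j}H\otimes\Sym^jT\otimes S_F.
\]
\item A section of $\mathcal Q\otimes N_L$ which is zero in every fiber is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $m\geq-1$. Then $C^1_e$ is generically reduced of codimension $g-e+1=m+2$. For $m\geq0$ this is our hypothesis. For $m=-1$ it holds because a divisor of degree $g$ with $h^0=2$ has $h^1=1$, so that its Petri map is injective.

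Consequently the Buchsbaum--Rim complex of $\ev$ is a locally free resolution of $\mathcal Q$ of length $m+2$ \cite[Theorem A2.10]{E}. After $\Omega$ and $H\otimes\O$, its terms are
\[
\wedge^{e+1+j}H\otimes\Sym^jT\otimes(\det\Omega)^{-1},\qquad 0\leq j\leq m.
\]
Since $N_L\otimes(\det\Omega)^{-1}=S_F$, this proves (1). It also shows that $\mathcal Q$ is Cohen--Macaulay, so its associated points are the generic points of $C^1_e$. Near these points $\ev$ has corank one along $C^1_e$, so $\mathcal Q$ is a line bundle on the reduced scheme $C^1_e$. This proves (2).

Now let $m\leq-2$, that is, $e\geq g+1$. Then $\ev$ is injective on fibers outside the set of special divisors, which has codimension $e-g+1\geq2$. Thus $\mathcal K=0$, and $\mathcal Q$ has projective dimension at most one and is locally free in codimension one. By the Auslander--Buchsbaum formula it is torsion free, and (2) follows.
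\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:estimate}.}
Let $\mathcal I\subset\Omega$ be the image of $\ev$. We have the exact sequence
\[
0\to H^0(\mathcal K\otimes N_L)\to H\otimes H^0(N_L)\to H^0(\mathcal I\otimes N_L)\stackrel{\partial}{\longrightarrow}H^1(\mathcal K\otimes N_L).
\]
Let $\Psi\subset H^0(\wedge^{p+1}M^*\otimes\omega_C)$ be the annihilator of $\Gamma_p(L)$. By \eqref{eq:alpha}, the space $\Psi/{\rm Im}(\alpha)$ is dual to $K_{p,1}(C,L)/\Gamma_p(L)$. Lemmas \ref{lem:beta}.(2) and \ref{lem:BR}.(2) give $\beta(\Psi)\subset H^0(\mathcal I\otimes N_L)$. By Lemma \ref{lem:beta}.(1) and the injectivity of $\beta$, the kernel of $\partial\circ\beta$ on $\Psi$ is ${\rm Im}(\alpha)$, and the kernel of $\alpha$ is $H^0(\mathcal K\otimes N_L)$. Therefore
\[
\dim K_{p,1}(C,L)/\Gamma_p(L)\leq h^1(\mathcal K\otimes N_L)\quad\mbox{and}\quad h^1(\wedge^pM\otimes L)=h^0(\mathcal K\otimes N_L).
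\]
Finally, $h^i(\mathcal K\otimes N_L)\leq\sum_jh^{i+j}(\mathcal B_j)=b_i$ by Lemma \ref{lem:BR}.(1). \qed

\section{The span of the scrollar syzygies}

\noindent This section bounds the numbers $b_i$ and proves Theorem \ref{thm:main2}. For the moment $F$ is any line bundle on $C$.

\begin{notrem}\label{not:P}
For $u\geq0$ let $\mathcal P_u$ be the line bundle on $C_u\times C_e$ obtained by twisting the pullback of $S_F$ by the incidence divisor $\{(E,D)\mid E\cap D\neq\emptyset\}$. Here $C_0$ is a point. Let $\mathcal F$ be the family $\{F(E)\}_{E\in C_u}$, that is, the pullback of $F$ to $C_u\times C$ twisted by the universal divisor. We write $\pi$ for the projections to $C_u$.

The bundle $\mathcal P_u$ is the descent from $C_u\times C^e$ of the tensor product of the $e$ pullbacks of $\mathcal F$. Taking invariants in the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
R\pi_*\mathcal P_u\cong\Sym^e(R\pi_*\mathcal F),
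\end{equation}
where the symmetric power of a complex is formed with the usual sign rule. Over the open set where $H^0(F(E))=0$, the complex $R\pi_*\mathcal F$ is a vector bundle placed in degree $1$. Hence $R^i\pi_*\mathcal P_u$ vanishes there for all $i\neq e$.
\end{notrem}

\begin{proposition}\label{prop:vanishing}
Let $j\geq0$ and $i\leq e-2$. Suppose that $H^0(F(E))=0$ for every effective divisor $E$ with $0\leq\deg E<j$. Then
\[
h^i(C_e,\Sym^jT\otimes S_F)\leq h^i(C_j\times C_e,\mathcal P_j).
\]
If $H^0(F(E))=0$ also for all $E\in C_j$, then both sides are zero.
\end{proposition}

\begin{proof}
Let $\mathcal D_1,\ldots,\mathcal D_j\subset C^j\times C_e$ be the pullbacks of $\mathcal D$. Their intersection is the $j$-fold fiber product of $\mathcal D$ over $C_e$, so it has codimension $j$ and is finite over $C_e$. Thus the complex
\[
\mathcal A^\bullet=S_F\otimes\bigotimes_{l=1}^j\big[\,\O\to\O(\mathcal D_l)\,\big],
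\]
with each bracket in degrees $-1$ and $0$, resolves a sheaf whose direct image on $C_e$ is $T^{\otimes j}\otimes S_F$. The group $\mathfrak S_j$ acts on $\mathcal A^\bullet$, and $H^i(\Sym^jT\otimes S_F)$ is the invariant part of its $i$-th hypercohomology.

The term $\mathcal A^{u-j}$ is the sum of the bundles $S_F(\sum_{l\in I}\mathcal D_l)$ over the subsets $I$ with $u$ elements. It is induced from $\mathfrak S_u\times\mathfrak S_{j-u}$. The action of the second factor is twisted by the sign character, because it permutes terms of degree $-1$. Hence, as graded vector spaces,
\[
H^*(\mathcal A^{u-j})^{\mathfrak S_j}\cong H^*(C_u\times C_e,\mathcal P_u)\otimes H^*(C^{j-u},\O)^{\rm sign}.
\]
For $n\geq1$, the K\"unneth formula shows that $H^*(C^n,\O)^{\rm sign}$ consists of $\Sym^nH^1(\O_C)$ in degree $n$ and $\Sym^{n-1}H^1(\O_C)$ in degree $n-1$. So, in the spectral sequence of $\mathcal A^\bullet$, the invariant terms of total degree $i$ are one copy of $H^i(\mathcal P_j)$, together with copies of $H^i(\mathcal P_u)$ and $H^{i+1}(\mathcal P_u)$ for $u<j$. The latter vanish by \ref{not:P}, since $i+1<e$. Under the additional hypothesis, $H^i(\mathcal P_j)$ vanishes for the same reason.
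\end{proof}

For special line bundles we need one case in which the last group is not zero.

\begin{lemma}\label{lem:node}
Let $G$ be an effective divisor of degree $k\geq0$ such that $h^0(\O_C(G+Z))=1$ for every effective $Z$ of degree at most $2$. Let $x,y$ be distinct points outside $G$, and put $F=\O_C(x+y-G)$.
\begin{enumerate}
\item If $E$ is effective, $\deg E\leq k$ and $H^0(F(E))\neq0$, then $E=G$.
\item If $k+1<e$, then $h^{k+1}(C_k\times C_e,\mathcal P_k)=g-2-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $E+x+y\sim G+Z$ for an effective $Z$ of degree at most $2$. By hypothesis these two divisors are equal. Since $x,y\notin G$, we get $Z=x+y$ and $E=G$.

\noindent (2) By (1) and \ref{not:P}, the sheaves $R^i\pi_*\mathcal P_k$ with $i<e$ are supported at the point $G\in C_k$. So the required number is the length of $R^{k+1}\pi_*\mathcal P_k$.

Let $R$ be the local ring of $C_k$ at $G$. The bundle $F(G)=\O_C(x+y)$ has $h^0=1$ and $h^1=g-2$. Hence $R\pi_*\mathcal F$ is represented over $R$ by a complex $z:R\to R^{g-2}$ in degrees $0$ and $1$, with $z(G)=0$. The derivative of $z$ at $G$ is given by the cup product with the section of $\O_C(x+y)$. Up to sign it is therefore the composite
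\[
T_GC_k=H^0(\O_G(G))\to H^1(\O_C)\to H^1(\O_C(x+y)).
\]
This is the connecting map of
\[
0\to\O_C(x+y)\to\O_C(G+x+y)\to\O_G(G)\to0,
\]
and it is injective because $h^0(\O_C(G+x+y))=1$. After a change of basis we may thus assume that $z=(z_1,\ldots,z_k,0,\ldots,0)$, where $z_1,\ldots,z_k$ is a regular system of parameters of $R$.

By \eqref{eq:kunneth}, $R\pi_*\mathcal P_k$ is represented by the complex with terms $\wedge^iR^{g-2}$, $0\leq i\leq e$, whose differentials are nonzero rational multiples of $z\wedge(-)$. This is a truncated Koszul complex. Its cohomology in degree $i<e$ is $\wedge^{i-k}\mathbb C^{g-2-k}$. Take $i=k+1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main2}.}
(1) Here $r=d-g$ and $k=2g-d$, so the integer $m$ of Section 2 is $k+p-1$. We claim that $b_0=b_1=0$. This is clear if $m<0$, so let $m\geq0$.

For $E\in C_m$, the bundle $F(E)=L\otimes\omega_C^{-1}(E)$ has degree $p+1$. Suppose that it has a nonzero section, with divisor $Z$. Then $h^1(L(-Z))=h^0(\O_C(E))>0$, which is impossible because $L$ is nonspecial and $p$-very ample. Hence $H^0(F(E))=0$ for all effective $E$ of degree at most $m$. The inequality $g\geq 2m+4$ means that $m+1\leq e-2$. So Proposition \ref{prop:vanishing} proves the claim. By Theorem \ref{thm:estimate},
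\begin{equation}\label{eq:both}
K_{p,1}(C,L)=\Gamma_p(L)\qquad\mbox{and}\qquad H^1(C,\wedge^pM\otimes L)=0.
\end{equation}

\noindent (2) Since $k<\Cliff(C)$, we have $h^1(L)\leq1$. The nonspecial case is (1) with $p=1$. So let $h^1(L)=1$. Then $L=\omega_C(-G)$ for an effective divisor $G$ of degree $k$, and $r=g-1-k$. Very ampleness of $L$ is exactly the hypothesis of Lemma \ref{lem:node}. Choose $x,y$ as in that lemma and put
\[
L'=L(x+y),\qquad V'=H^0(L')\supset V.
\]
For every $t\in C$, the only divisor in $|G+t|$ does not contain $x+y$, so $h^1(L'(-t))=0$. Thus $L'$ is nonspecial and base point free, and $\dim V'=r+2$.

We apply Theorem \ref{thm:estimate} to $L'$ with $p=1$. Then $e=g-1-k$, $m=k$ and $F=\O_C(x+y-G)$, and again $k+1\leq e-2$. By Proposition \ref{prop:vanishing} and Lemma \ref{lem:node}, the terms of $b_1$ with $j<k$ vanish. The term with $j=k$, whose binomial coefficient is $1$, is at most $g-2-k=r-1$. Therefore
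\begin{equation}\label{eq:lower}
\dim\Gamma_1(L')\geq\dim I(C,L')_2-(r-1).
\end{equation}

Next we show that the quadrics spanning $\Gamma_1(L')$ belong to $I(C,L)_2$. Let $D\in C_e$ satisfy $h^0(L'(-D))=2$ and $h^0(\O_C(D))\geq2$. The bundle $L(-D)$ has degree $g-1$, so
\[
h^0(L(-D))=h^0(\O_C(G+D))\geq2.
\]
Hence $H^0(L(-D))=H^0(L'(-D))$. It follows that $w_0$, $w_1$, $fw_0$ and $fw_1$ all lie in $V$, so $\gamma(D,f)$ is a quadric of rank at most $4$ in $I(C,L)_2$.

Finally write $V'=V\oplus\mathbb Cv$. The image of $V\cdot V'$ in $H^0(L'^2)$ lies in $H^0(L^2(x+y))$, whose dimension is at most $h^0(L^2)+2$. So the image of $\Sym^2V'=V\cdot V'\oplus\mathbb Cv^2$ has dimension at most $h^0(L^2)+3$. On the other hand $\Sym^2V\to H^0(L^2)$ is surjective by \cite[Theorem 1]{GL}. Since $\dim\Sym^2V'=\dim\Sym^2V+r+2$, we get
\[
\dim I(C,L')_2\geq\dim I(C,L)_2+(r-1).
\]
Together with \eqref{eq:lower}, this shows that the inclusion $\Gamma_1(L')\subset I(C,L)_2$ is an equality.

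\noindent (3) Apply \eqref{eq:both} for $p=1$ and $p=2$. As $L$ is effective, we get $H^1(\wedge^pM\otimes L^n)=0$ for $p=1,2$ and all $n\geq1$. Hence $L$ is normally generated and $I(C,L)$ is generated by $I(C,L)_2$ \cite[\S1.3]{Laz}. This space is $\Gamma_1(L)$. \qed

\section{Reducedness of $W^1_e(C)$}

\noindent It remains to verify condition $\R(m)$. The arguments for (1)--(3) below are in the tradition of the Martens--Mumford theorem \cite[IV.5]{ACGH} and its extensions (cf. \cite{Co}). We use the theorem of Fulton, Harris and Lazarsfeld \cite{FHL}: on any smooth curve, if $\dim W^1_n\geq2$ then $W^1_{n-1}$ is nonempty and
\begin{equation}\label{eq:FHL}
\dim W^1_{n-1}\geq\dim W^1_n-2.
\end{equation}
The empty set is given dimension $-1$.

\begin{proposition}\label{prop:R}
Let $m\geq0$ and put $\mu=m+1$. Each of the following implies $\R(m)$.
\begin{enumerate}
\item $g\geq 4m+5$ and $\Cliff(C)>2m$.
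\item $g\geq 4m+5$ and $\dim W^1_{g-m-2}(C)\leq g-2m-6$.
\item $g\geq8\mu$, $\gon(C)\geq\mu+4\mu^2/g$ and $\dim W^1_{m+4}(C)\leq0$.
\item $C$ is a general curve of gonality $n\geq m+4$.
\item $C$ is Petri general and $g\geq 2m+4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e=g-1-m$ and $\rho=g-2m-4=e-m-3$. In every case $\rho\geq0$. By \ref{not:sym}.(2) we must show that the Petri map is injective at a general point of each component $W$ of $W^1_e(C)$. In case (5) this holds by definition.

Suppose that it fails for $W$. A general member of $W$ has two sections and is of the form $A(B)$. Here $B$ is its base divisor, of some degree $j$, and $A$ is a complete base point free pencil of degree $a=e-j$. Let $Y\subset W^1_a(C)$ be the closure of the irreducible family of these $A$. The image of $Y\times C_j$ in $W^1_e(C)$ is irreducible and contains $W$, so it equals $W$. Therefore $\dim Y\geq\rho-j=a-m-3$, and we may take $(A,B)$ to be general in $Y\times C_j$.

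By the base point free pencil trick, the kernel of the Petri map of $A(B)$ is $H^0(\omega_C\otimes A^{-2}(-B))$. Since it is nonzero for general $B$, we have
\begin{equation}\label{eq:h0}
h^1(A^2)\geq j+1\qquad\mbox{and hence}\qquad h^0(A^2)\geq a-m+1.
\end{equation}
By the theorem of H. Martens \cite[IV.5.1]{ACGH} and Serre duality, the dimension of a family of effective special line bundles is at most the Clifford index of its general member. As $A\mapsto A^2$ is a finite map, we obtain
\begin{equation}\label{eq:chain}
a-m-3\leq\dim Y\leq\Cliff(A^2)\leq2m.
\end{equation}
In particular $a\leq3m+3$. If $g\geq4m+5$, this gives $a<e$ and so $j\geq1$.

\smallskip
\noindent (1) We have $h^0(A^2)\geq3$ and $h^1(A^2)\geq2$. So $\Cliff(C)\leq2m$ by \eqref{eq:chain}, a contradiction.

\smallskip
\noindent (2) The image of $Y\times C_{j-1}$ in $W^1_{e-1}(C)$ has dimension at least $\rho-1=g-2m-5$, a contradiction.

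\smallskip
\noindent (3) Put $q=a-\mu$. Since $\dim W^1_{m+4}(C)\leq0$, there is no pencil of degree at most $m+3$. Together with \eqref{eq:h0} and \eqref{eq:chain}, the hypotheses give
\[
q\geq3,\qquad 4\mu^2/g\leq q\leq2\mu,\qquad h^0(A^2)\geq q+2,\qquad\dim Y\geq q-2.
\]
Let $\tau:C\to C'$ be the map onto the normalization of the image of $C$ under $|A^2|$, and let $l$ be its degree. If $l=1$, Castelnuovo's bound \cite[III.2]{ACGH} gives
\[
g\leq\sum_{i\geq1}\max\{0,2a-1-iq\}\leq\frac{(2a-1-q/2)^2}{2q}<\frac{(3q+4\mu)^2}{8q}.
\]
Thus the convex function $P(t)=(3t+4\mu)^2-8gt$ is positive at $q$. But $g\geq8\mu$ implies
\[
P(4\mu^2/g)\leq\Big(\frac{121}{4}-32\Big)\mu^2<0\qquad\mbox{and}\qquad P(2\mu)\leq(100-128)\mu^2<0.
\]
This contradiction shows that $l\geq2$.

If $s,t$ is a basis of $H^0(A)$, then $s/t=st/t^2$ is a function on $C'$. Hence $A=\tau^*A'$ for a complete pencil $A'$, and $H^0(A^2)=\tau^*H^0(A'^2)$. As $h^0(A^2)>3$, the curve $C'$ is not rational. The function field of $C$ has only countably many subfields of positive genus, by de Franchis' theorem and because the Jacobian has only countably many elliptic quotients. So $Y\subset\tau^*W^1_{a/l}(C')$ for one fixed $\tau$, and $\dim W^1_{a/l}(C')\geq q-2$.

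Apply \eqref{eq:FHL} on $C'$ exactly $b=\lfloor(q-2)/2\rfloor$ times and pull back to $C$. We obtain a nonempty family of pencils, of dimension at least $q-2-2b$ and of degree $a-lb\leq a-2b$. If $q$ is even, the degree is at most $m+3$. If $q$ is odd, the degree is at most $m+4$ and the dimension is positive. Both cases contradict $\dim W^1_{m+4}(C)\leq0$.

\smallskip
\noindent (4) Let $\tau:C\to\P^1$ be a general cover of degree $n$. Let $J$ be a general member of $W$ and put $\mathcal E=\tau_*J$. By \cite[Theorem 1.2]{Lar}, the scheme of line bundles with the same splitting type as $J$ is smooth of codimension $h^1(\End\mathcal E)$. Equivalently, the natural map $H^1(\O_C)\to H^1(\End\mathcal E)$ is surjective. The Petri map of $J$ factors as
\[
H^0(\mathcal E)\otimes H^0(\mathcal E^*\otimes\omega_{\P^1})\to H^0(\End\mathcal E\otimes\omega_{\P^1})\to H^0(\omega_C),
\]
and the second arrow is injective, being dual to that surjection. Since $h^0(J)=2$, the nonnegative part of $\mathcal E$ is $\O^{\oplus2}$ or $\O(1)$. In the former case the first arrow is injective too, contrary to the choice of $W$. In the latter case $J\otimes\tau^*\O(-1)$ is effective, so $\dim W\leq e-n<\rho$, which is impossible.
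\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main1}.}
In every case $k<\Cliff(C)$; for (4), recall that a Petri general curve has Clifford index $\lfloor(g-1)/2\rfloor$. By Theorem \ref{thm:main2}.(2) it suffices to check $\R(k)$ for $k\geq0$. Cases (1), (3)(a) and (4) are parts (1), (4) and (5) of Proposition \ref{prop:R}. In case (3)(b) we have $\gon(C)\geq k+4\geq k+1+4(k+1)^2/g$, so part (3) applies.

In case (3)(c), put $n=\gon(C)\geq k+4$. Then $\dim W^1_{g-n+2}(C)\leq g-2n+2$, and \eqref{eq:FHL} gives
\[
\dim W^1_{g-k-2}(C)\leq g-2n+2+2(n-k-4)=g-2k-6.
\]
So part (2) applies.

In case (2) we have $\gon(C)\geq k+4+8(k+1)^2/g$, so part (3) applies if $g\geq8(k+1)$. Otherwise $\Cliff(C)>2k+3$, hence $g\geq 4k+9$, and part (1) applies. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:ideal}.}
A trisecant line lies on every quadric through $C$, so it prevents $\QR(4)$. If there is none, then $L$ is $2$-very ample. The degree bound says that $\Cliff(C)\geq2k+4$, and so $g\geq4k+9$. Proposition \ref{prop:R}.(1) gives $\R(k)$ and $\R(k+1)$. Now apply Theorem \ref{thm:main2}.(3). \qed

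\medskip
\noindent{\bf Proof of Corollary \ref{cor:Prym}.}
The bundle $\omega_C\otimes\eta$ is nonspecial of Clifford index $2$. If it is not $2$-very ample, then $\eta=\O_C(Z-Z')$ with $Z\neq Z'$ in $C_3$. Then $2Z\sim2Z'$ and $\gon(C)\leq6$, contrary to $\Cliff(C)\geq5$. The two assertions now follow from Theorem \ref{thm:main2} and Proposition \ref{prop:R}.(1) with $m=2$ and $m=3$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:index}.}
Here $L$ is nonspecial and $-1\leq k\leq(g-6)/2$. The difference variety $C_{k+1}-C_3$ has dimension at most $k+4<g$, so it does not contain $\omega_C\otimes L^{-1}$. Thus $L$ is $2$-very ample. By the Gieseker--Petri theorem, $\R(k)$ and $\R(k+1)$ hold, and Theorem \ref{thm:main2}.(3) gives $\QR(4)$.

By \cite[Theorem 1.2]{Pa}, a quadric of rank $3$ would give $L=A^2\otimes B$ with $A\in W^1_a(C)$ for some $a$ and with $B$ effective. Such bundles depend on at most $(2a-g-2)+(d-2a)<g$ parameters. Hence $\Phi_3(C,L)$ is empty for general $L$. \qed

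\section{Examples}

\noindent The first example shows that the bounds in parts (3)(a) and (4) of Theorem \ref{thm:main1} are optimal.

\begin{example}\label{ex:general}
Let $C$ be general of genus $g\geq7$, and let $L$ be general of degree $d=\lfloor(3g+3)/2\rfloor$. Then $L$ is very ample and nonspecial, $r=\lfloor(g+3)/2\rfloor\geq5$, and
\[
\Cliff(L)=\lfloor(g-4)/2\rfloor+1.
\]
For odd $g$ this equals $\Cliff(C)-1$. We have $I(C,L)_2\neq0$, because
\[
h^0(L^2)=2r+g+1\leq4r-1<\binom{r+2}{2}.
\]
A nonzero quadric of rank at most $4$ through $C$ is irreducible and can be written as $x_0x_3-x_1x_2$. Let $D$ be the polar divisor of the nonconstant function $x_2/x_0=x_3/x_1$ on $C$. Then $x_0$ and $x_1$ are independent sections of $L(-D)$. So $L\in W^1_a(C)+W^1_{d-a}(C)$, where $a=\deg D$. By the Brill--Noether theorem this set has dimension at most $2d-2g-4<g$. Therefore $\Phi_4(C,L)$ is empty.
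\end{example}

In view of Theorem \ref{thm:main1}.(4), one might hope that a bound on $\Cliff(L)$ in terms of the genus alone suffices for all curves. The second example shows that no bound tending to infinity with $g$ does.

\begin{example}\label{ex:cover}
Fourteen general points of $\P^4$ lie on a unique quadric $Q_0$, and it has rank $5$. Their Gale transform $Z_0\subset\P^8$ consists of fourteen points in linearly general position. Choose a smooth complete intersection curve $C_0$ of seven cubics through $Z_0$. Let $\tau:C\to C_0$ be a smooth cyclic triple cover with
\[
\tau_*\O_C=\O\oplus\xi^{-1}\oplus\xi^{-2},\qquad\deg\xi\gg0.
\]
Let $Z\subset C$ consist of one point over each point of $Z_0$, and put
\[
A=\tau^*\O_{C_0}(1),\qquad L_0=\omega_C\otimes A^{-1},\qquad L=L_0(Z).
\]
Then $h^0(A)=9$. With $J=\omega_{C_0}(-1)$ we have
\[
H^0(L_0)=\bigoplus_{i=0}^2H^0(J\otimes\xi^i)\qquad\mbox{and}\qquad H^0(L_0^2)=\bigoplus_{i=2}^4H^0(J^2\otimes\xi^i).
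\]
Put $V_0=H^0(L_0)\subset V=H^0(L)$. As $\deg\xi\gg0$, the summands with $i=1,2$ show that $L_0$ is very ample, and that $V_0\to H^0(L_0|_Z)$ and $\Sym^2V_0\to H^0(L_0^2)$ are surjective.

For effective $E$ of degree at most $2$, very ampleness of $L_0$ gives $H^0(A(E))=H^0(A)$. No hyperplane contains twelve points of $Z_0$, so $h^1(L(-E))=h^0(A(E-Z))=0$. Thus $L$ is nonspecial and very ample. Its Clifford index $\deg A-12$ does not depend on $\xi$, while $g$ grows with $\deg\xi$.

By the residue theorem, the image of $V$ in $H^0(L|_Z)$ is the orthogonal of $H^0(A)|_Z$. So $Z$ spans a subspace $\Lambda\cong\P^4$ of $\P^r$, in which it is the original set of fourteen points. Every quadric of rank at most $4$ through $C$ restricts on $\Lambda$ to a multiple of $Q_0$, and therefore contains $\Lambda$.

On the other hand, lift $Q_0\in\Sym^2(V/V_0)$ to $Q\in\Sym^2V$. The restriction $Q|_C$ lies in $H^0(L^2(-Z))=H^0(L_0^2(Z))$. By the two surjectivities above, $V_0\cdot V$ maps onto this space. So we can correct $Q$ by an element of $V_0\cdot V$ and obtain a member of $I(C,L)_2$ which restricts to $Q_0$ on $\Lambda$. Hence $I(C,L)_2$ is not spanned by quadrics of rank at most $4$.
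\end{example}

\end{document}
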